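# Cohomology rings of symplectic 4–manifolds of Kodaira dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, as long as the products of four one-dimensional classes vanish, a symplectic structure of Kodaira dimension one puts no restriction on the rational cup product of a 4–manifold. Every such ring with $2\chi+3\sigma=0$ and with $\sigma\le 0$ divisible by $8$ is realized by a minimal symplectic 4–manifold, and any class of positive square can be the symplectic class. This follows from a version of Gompf's theorem for Malcev completions in which $b_+$ is the second Betti number of the presentation complex. In particular, we obtain aspherical symplectic 4–manifolds with $b_+=1$, not of Lefschetz type, in infinitely many rational homotopy types. One of them is formal.

## 1. Introduction

Hodge theory places strong restrictions on the cohomology ring of a Kähler surface. A symplectic 4–manifold has a class of positive square, and one would like to know what else its ring must satisfy. The question is hardest when $b_+$ is small compared with $b_1$, because the usual way of imposing a relation on the fundamental group increases $b_+$. In this paper we impose relations without that loss, at the level of rational homology.

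We first recall where the problem sits in the classification. A minimal symplectic 4–manifold $(X,\omega)$ with canonical class $K$ has Kodaira dimension $\kappa=1$ if $K^2=0$ and $K\cdot[\omega]>0$. Since $K^2=2\chi+3\sigma$ and $\chi+\sigma$ is divisible by $4$, there is then an integer $n$ with
$$\chi=12n,\qquad \sigma=-8n,\qquad b_+=b_1-1+2n .$$
The conjectured inequality $\chi\ge0$ (see [7]) says that $n\geq 0$, and we work in this range. The manifolds with $b_+=1$ have $(n,b_1)=(1,0)$ or $(0,2)$.

Recall that $X$ is of *Lefschetz type* if $\cup[\omega]:H^1\to H^3$ is an isomorphism. McDuff and Salamon [13] asked whether this can fail when $(n,b_1)=(0,2)$. Baldridge [2] showed that it can, using circle bundles over fibered 3–manifolds. Baldridge and Li [4] then realized every admissible value of $n$, $b_1$ and the rank of $\cup[\omega]$. They also raised the corresponding question for the *nullity*, the dimension of the space of classes in $H^1$ that annihilate $H^1$.

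These results prescribe single numbers attached to the cup product. Gompf [6] prescribes the whole fundamental group, but not the Betti numbers. In the quantitative form due to Baldridge and Kirk [3], a presentation with $g$ generators and $r$ relations gives $n=g+r+1$.

We prescribe the entire ring together with the symplectic class. Homology and cohomology have rational coefficients unless stated otherwise. By a *four-dimensional algebra* we mean a finite-dimensional graded-commutative algebra $A=A^0\oplus\dots\oplus A^4$ with $A^0=A^4=\mathbb Q$ which satisfies Poincaré duality, and whose form on $A^2$ can be diagonalized with entries $\pm1$. The cohomology of any closed connected oriented 4–manifold is of this kind.

**Theorem 1.** *Let $A$ be a four-dimensional algebra with $\chi=12n$ and $\sigma=-8n$ for an integer $n\ge0$. Suppose that the product of any four elements of $A^1$ is zero, and let $\xi\in A^2$ satisfy $\xi^2>0$. Then there is a closed minimal symplectic 4–manifold $(X,\omega)$ with $\kappa=1$ and an orientation-preserving ring isomorphism $A\to H^*(X)$ taking $\xi$ to $[\omega]$. If $n=0$, then $X$ is aspherical.*

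A nonzero fourfold product gives three hyperbolic planes in $A^2$. The hypothesis on $A^1$ is therefore automatic if $b_1\le3$ or $b_+\le2$. The construction also realizes every admissible nullity (Corollary 7).

Theorem 1 is a consequence of the following result, which controls more than the ring.

**Theorem 2.** *Let $P$ be a connected finite 2–complex with $\chi(P)=2n\ge0$. Let $h\in H_2(P)$ be nonzero and let $s$ be a positive rational number. Then there are a closed minimal symplectic 4–manifold $(X,\omega)$ with $\kappa=1$ and a map $G:X\to P$ with the following properties:*

1. *$\chi(X)=12n$, $\sigma(X)=-8n$, $b_1(X)=b_1(P)$ and $b_+(X)=b_2(P)$.*
2. *$G$ is surjective on $\pi_1$, bijective on $H^1$ and injective on $H^2$. It induces an isomorphism of the Malcev completions of the fundamental groups.*
3. *$[\omega]$ is rational, $[\omega]^2=s$, and $[\omega]\cdot G^*u=\langle u,h\rangle$ for all $u\in H^2(P)$.*
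4. *If $n=0$, then $X$ is aspherical, and $X$ is formal whenever $P$ is.*

The subspace $G^*H^2(P)$ is isotropic, so no 4–manifold with property (2) has smaller $b_+$, whether or not it is symplectic. Any finite presentation complex satisfies the hypotheses after wedging on 2–spheres. For example, every finitely presented group of deficiency at least two has the Malcev completion of an aspherical symplectic 4–manifold with $\chi=\sigma=0$.

Each example in [2] has the rational homotopy type of the same non-formal nilmanifold, as one sees by pinching the fiber surface to a torus. Theorem 2 shows that the category they belong to is much larger. Write $\gamma_k$ for the lower central series of the free group on $x,y$.

**Theorem 3.** *For every word $r\in\gamma_2$ there is an aspherical symplectic 4–manifold $X_r$ with $\kappa=1$, $b_+=1$ and $b_1=2$ such that:*

1. *$\pi_1(X_r)$ maps onto $\langle x,y\mid r\rangle$ and has the same Malcev completion.*
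2. *$X_r$ fails to be of Lefschetz type exactly when $r\in\gamma_3$. These $X_r$ have infinitely many rational homotopy types.*
3. *If $r\in\gamma_3$, then $X_r$ has no complex structure and no metric of positive scalar curvature, and its numerical Seiberg–Witten invariants do not depend on the chamber.*
4. *If $r$ is the trivial word, then $X_r$ is formal.*

The idea of the proof is to use 3–manifolds that are not orientable. The cup product of a closed oriented 3–manifold is an alternating 3–form, and Sullivan [15] showed that all such forms occur. A general skew map on $H^1$ has no such symmetry. A non-orientable 3–manifold, however, has the rational homology of a 2–complex with $\chi=0$, and each cone on $\mathbb{RP}^2$ adds $\frac12$ to $\chi$. We show that $P$ is rationally equivalent to a space $N$ of this kind whose orientation cover fibers over the circle. The manifold $X$ is a twisted circle bundle over $N$, resolved over the cone points.

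The form on $X$ comes from Thurston's construction [16]. The manifolds are twisted fiber sums of the type studied by Korkmaz [8] and Fintushel–Stern [5]. What is new is the choice of gluing map.

Two natural cases are not settled here. We do not treat rings with nonzero fourfold products. Nor do we decide whether there is a symplectic 4–manifold of general type with $b_+=1$ and $b_1=2$, which would have $\chi=-1$ (cf. [1]).

## 2. Construction

Fix $P$, $n$ and $h$ as in Theorem 2. We begin with a surface $\Sigma$, an involution $\iota$ and an $\iota$–invariant map $f:\Sigma\to P$.

Choose integral classes $h_1,\dots,h_m$ which span $H_2(P)$ and whose sum is $dh$ for a positive integer $d$. Represent $h_i$ by a map $g_i:S_i\to P$ from a closed connected oriented surface. After adding handles to $S_1$ we may assume that $g_1$ is surjective on $\pi_1$. We may also assume that $g_i$ sends a disc to the base point. Let $S_i^\circ$ be the complement of this disc.

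Let $\Sigma_0$ be a connected double cover of the torus branched at $2n$ points, with covering involution $\iota$. Remove $2m$ disjoint discs which $\iota$ interchanges in pairs. To one boundary circle of the $i$th pair attach a twice-holed torus $Q_i$, and attach $S_i^\circ$ to the other boundary circle of $Q_i$. Attach a second copy of $Q_i\cup S_i^\circ$ to the other circle of the pair.

The result is a closed oriented surface $\Sigma$ of genus $g\ge2$. The involution $\iota$ extends to $\Sigma$, preserves the orientation and has $2n$ fixed points. The quotient $\Sigma/\iota$ has positive genus.

Let $f$ equal $g_i$ on both copies of $S_i^\circ$ and be constant elsewhere. Then
$$f\circ\iota=f,\qquad f_*[\Sigma]=2dh,$$
and $f$ is surjective on $\pi_1$.

For an orientation-preserving diffeomorphism $\varphi$ of $\Sigma$, put $\iota_0=\iota$ and $\iota_1=\varphi\iota\varphi^{-1}$, and define
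$$N(\varphi)=\bigl(\Sigma\times[0,1]\bigr)\big/\bigl((x,j)\sim(\iota_jx,j),\ j=0,1\bigr).$$
Up to homeomorphism, $N=N(\varphi)$ depends only on the isotopy class of $\varphi$. We identify $\Sigma$ with $\Sigma\times\{\frac12\}$. It divides $N$ into two halves, which retract onto $\Sigma/\iota_0$ and $\Sigma/\iota_1$. Hence
$$\chi(N)=2\chi(\Sigma/\iota)-\chi(\Sigma)=2n .$$

Let $H^-\subset H_1(\Sigma)$ be the $(-1)$–eigenspace of $\iota$. The Mayer–Vietoris sequence gives three facts:

- $H_3(N)=0$.
- $H_1(\Sigma)\to H_1(N)$ is onto.
- The connecting map $\partial:H_2(N)\to H_1(\Sigma)$ has kernel $\mathbb Q[\Sigma]$ and image contained in $H^-$.

Call $(\varphi,F)$ a *good pair* if $F:N(\varphi)\to P$ is surjective on $H_2$ and $F|_\Sigma$ is homotopic to $f$.

**Lemma 4.** *A good pair exists.*

*Proof.* Choose disjoint nonseparating curves $\alpha_i,\alpha_i'\subset Q_i$ which bound a pair of pants together with $\partial S_i^\circ$. Let $R_i$ be the union of this pair of pants and $S_i^\circ$. Orient the curves so that $\partial R_i=\alpha_i'-\alpha_i$.

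Dragging the hole $\partial S_i^\circ$ once around the torus carries $\alpha_i$ to $\alpha_i'$. So there is a diffeomorphism $\varphi$, supported in the interior of $Q_1\cup\dots\cup Q_m$, with $\varphi(\alpha_i)=\alpha_i'$ for all $i$. Since $f$ is constant on each $Q_i$, we have $f\circ\varphi=f$, and hence $f\circ\iota_1=f$. Thus $F(x,t)=f(x)$ is well defined on $N(\varphi)$.

Consider the chain $(\alpha_i-\iota\alpha_i)\times[0,1]$ in $N(\varphi)$. Its boundary at $t=0$ cancels. Since $\varphi$ is the identity on $\iota Q_i$, we have $\iota_1(\iota\alpha_i)=\alpha_i'$. The boundary at $t=1$ is therefore $\pm(\alpha_i-\alpha_i')$, and we close the chain up with $\pm R_i\times\{1\}$. The map $F$ is constant on the two cylinders, so it sends the resulting cycle to $\pm h_i$. ∎

The space $N$ of Lemma 4 has too much homology. We remove the excess by Dehn twists, and for this we need enough curves. Put
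$$U=\ker\bigl(f_*:H_1(\Sigma)\to H_1(P)\bigr).$$

**Lemma 5.** *Given finitely many proper subspaces of $U$, there is a simple closed curve $\gamma\subset\Sigma$ such that $f|_\gamma$ is null-homotopic and $[\gamma]$ lies in none of them.*

*Proof.* Let $T\subset Q_1$ be a one-holed torus, and let $\Sigma'$ be the closed surface obtained by collapsing $T$. Then $f$ factors through a map $f':\Sigma'\to P$ which is surjective on $\pi_1$. We have $U=H_1(T)\oplus U'$, where $U'$ is the kernel of $f'$ on $H_1$. By surjectivity, the homology classes of the loops in $\ker(\pi_1\Sigma'\to\pi_1P)$ form a lattice $\Lambda$ of full rank in $U'$.

Let $u$ be such a loop. Let $\alpha,\beta\subset T$ be simple closed curves meeting transversely once. Regard $\Sigma$ as $\Sigma'$ with a tube attached, so that $\beta$ is the belt circle and $\alpha$ runs once over the tube. Drag one foot of the tube around $u$, avoiding the other foot. This carries $\alpha$ to a simple closed curve $\gamma$. For one of the two directions of dragging, $\gamma$ is conjugate to $\alpha u$ in
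$$\pi_1(\Sigma)/\langle\!\langle\beta\rangle\!\rangle=\langle\alpha\rangle*\pi_1(\Sigma').$$
Since $f$ kills $\alpha$, $\beta$ and $u$, it kills $\gamma$. The curve $\gamma$ meets $\beta$ once. After twisting along $\beta$, which does not change its image in this quotient, we may assume that $[\gamma]=[\alpha]+[u]$.

We have realized the sum of any primitive vector of $H_1(T;\mathbb Z)$ and any element of $\Lambda$. These sums are Zariski dense in $U$, so they are not contained in finitely many proper subspaces. ∎

**Proposition 6.** *There is a good pair for which $F$ is an isomorphism on rational homology.*

*Proof.* Choose a good pair with $b_1(N)$ as small as possible. The map $F$ is onto on $H_1$ and $H_2$. Since $H_3(N)=0$ and $\chi(N)=\chi(P)$, its kernels on $H_1$ and on $H_2$ have the same dimension. Suppose that this dimension is positive, and choose $z\neq0$ in $H_2(N)$ with $F_*z=0$.

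Two linear maps on $U$ are then nonzero. The first is $U\to H_1(N)$, whose image is the kernel of $F$ on $H_1$.

The second is $c\mapsto\partial z\cdot c$, the intersection number in $\Sigma$. Indeed, $F_*[\Sigma]\ne0$, so $z\notin\mathbb Q[\Sigma]$ and $\partial z$ is a nonzero element of $H^-$. The two eigenspaces of $\iota$ are orthogonal, so the intersection form is nondegenerate on $H^-$. Finally, $H^-\subset U$ because $f\circ\iota=f$.

By Lemma 5 there is a simple closed curve $\gamma\subset\Sigma$, null-homotopic in $P$, with
$$[\gamma]\ne0\in H_1(N)\qquad\text{and}\qquad\partial z\cdot\gamma\ne0 .$$
Homotope $F$ so that it is constant on a thin solid torus $\nu$ around $\gamma$, and let $N^\circ$ be the complement of the interior of $\nu$. Let $\mu$ be the meridian and $\lambda$ the longitude lying in $\Sigma$.

Let $T_\gamma$ be the Dehn twist along $\gamma$. The space $N'=N(T_\gamma\varphi)$ is obtained by cutting $N$ along $\Sigma$ and regluing by a twist. Equivalently [11], it is the filling of $N^\circ$ along $\mu\pm\lambda$, and this identification is the identity near $t=0$. Extend $F|_{N^\circ}$ by a constant to $F':N'\to P$. The restriction of $F'$ to a slice near $t=0$ is homotopic to $f$, and hence so is $F'|_\Sigma$.

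Consider the exact sequence
$$H_2(N^\circ)\to H_2(N)\xrightarrow{\ \ell\ }H_2(\nu,\partial\nu)\to H_1(N^\circ)\to H_1(N)\to0 .$$
Here $H_2(\nu,\partial\nu)=\mathbb Q$ is generated by a meridian disc, and $\ell$ is the intersection number with $\gamma$. Thus $\ell(z)=\pm\,\partial z\cdot\gamma\ne0$. It follows that $\mu=0$ in $H_1(N^\circ)$ and that $H_1(N^\circ)=H_1(N)$. Therefore
$$H_1(N')=H_1(N)/\mathbb Q[\gamma],$$
and $b_1(N')=b_1(N)-1$.

Any class in $H_2(N)$ can be moved into $\ker\ell$ by adding a multiple of $z$, and this does not change its image in $H_2(P)$. So $H_2(N^\circ)$ maps onto $H_2(P)$, and hence so does $H_2(N')$. Thus $(T_\gamma\varphi,F')$ is a good pair with smaller $b_1$, a contradiction. ∎

We can now define the 4–manifold. Fix a pair as in Proposition 6 and an $\iota$–invariant area form $\Omega$ on $\Sigma$ of total area $1$. By Moser's theorem we may isotope $\varphi$ so that it preserves $\Omega$. Then both $\iota_0$ and $\iota_1$ preserve $\Omega$.

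Let $S^1=\mathbb R/\mathbb Z$. The maps
$$\tau_j(x,\theta,t)=(\iota_jx,\,-\theta,\,2j-t),\qquad j=0,1,$$
generate a proper action of the infinite dihedral group on $\Sigma\times S^1\times\mathbb R$. For all $p,q>0$ they preserve the symplectic form
$$\hat\omega=p\,\Omega+q\,d\theta\wedge dt .$$

The quotient $\hat X$ is a closed symplectic orbifold, with fundamental domain $\Sigma\times S^1\times[0,1]$. Each $\tau_j$ has $4n$ fixed points, so $\hat X$ has $8n$ singular points, all modeled on $\mathbb C^2/\pm1$. Resolve them by symplectic cutting [9], replacing each by a symplectic sphere $E_i$ of square $-2$ and small area $\epsilon$. Call the result $(X,\omega)$.

Forgetting $\theta$ gives a map $\hat X\to N$. We define $G$ to be the composition
$$X\to\hat X\to N\xrightarrow{\ F\ }P .$$

## 3. Properties of $X$

We prove Theorem 2, beginning with the cohomology.

The quotient of $\Sigma\times S^1\times\mathbb R$ by $\tau_1\tau_0$ is $Y\times S^1$, where $Y$ is the mapping torus of $\iota_1\iota_0$. The remaining involution has quotient $\hat X$. On $Y$ it reverses the orientation and has quotient $N$. Write $H^*(Y)^\pm$ for its eigenspaces, so that $H^*(Y)^+=H^*(N)$. Then
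$$H^k(\hat X)=H^k(Y)^+\oplus\bigl(H^{k-1}(Y)^-\cup[d\theta]\bigr).\tag{1}$$

The resolution adds the classes $E_i$ to $H^2$ and changes nothing else rationally. Put $W=H^2(Y)^+$. By Proposition 6, $G^*$ identifies $H^1(P)$ with $H^1(X)$ and $H^2(P)$ with $W$.

Since the involution reverses the orientation of $Y$, Poincaré duality pairs $H^1(Y)^-$ perfectly with $W$. Both summands of $H^2(\hat X)$ are isotropic. The rational intersection form of $X$ is therefore
$$b_2(P)\begin{pmatrix}0&1\\1&0\end{pmatrix}\ \oplus\ 8n\,\langle-2\rangle .\tag{2}$$
This gives the values of $b_1$, $b_+$ and $\sigma$, and $\chi(X)=2\chi(P)+8n=12n$. So (1) of Theorem 2 holds.

The manifold $X$ contains a copy of $\Sigma$ on which $G$ is homotopic to $f$, so $G$ is surjective on $\pi_1$. The map $\pi_1(X)\to\pi_1(P)$ is bijective on $H_1$. It is onto on $H_2$ of groups, because $H_2(X)\to H_2(P)\to H_2(\pi_1P)$ is onto. By Stallings' theorem [14], such a homomorphism induces isomorphisms on all rational nilpotent quotients, and hence on Malcev completions. This proves (2).

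**The symplectic class.** We have $[\omega]=[\hat\omega]-\frac\epsilon2\sum E_i$. The form $\Omega$ is pulled back from $Y$ and is invariant, so $[\Omega]\in W\otimes\mathbb R$. Integrating over the fundamental domain gives
$$[\omega]^2=2pq-4n\epsilon^2,\qquad[\omega]\cdot w=q\,\langle w,[\Sigma]\rangle\quad(w\in W).\tag{3}$$

Take $q=1/(2d)$, so that $[\omega]\cdot G^*u=\langle u,h\rangle$. The resolution exists for all sufficiently small $\epsilon$, uniformly for $p$ in a compact interval. We may therefore take $\epsilon$ small and rational, and then choose $p$ so that $[\omega]^2=s$.

Now $[\omega]$ is rational modulo $W\otimes\mathbb R$. Since $W$ is isotropic, the classes of square $s$ in $[\omega]+W\otimes\mathbb R$ form an affine space defined over $\mathbb Q$. Its rational points are dense. Adding a small closed form to $\omega$ thus makes $[\omega]$ rational and preserves (3). This proves (3) of Theorem 2. A small deformation changes neither the canonical class nor minimality, so we ignore it below.

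**The canonical class.** The tangent bundle of $Y\times S^1$ is the sum of the tangent bundle along $\Sigma$ and a trivial complex line bundle. So its canonical class is pulled back from $Y$, is invariant, and has value $2g-2$ on $\Sigma$. By adjunction $K\cdot E_i=0$. Hence $K\in W$, and (3) gives
$$K^2=0,\qquad K\cdot[\omega]=q\,(2g-2)>0 .$$

**Minimality.** We use Usher's theorem [17]. It implies that a symplectic sum along surfaces of positive genus is minimal provided that:

- neither summand contains a symplectic $(-1)$–sphere in the complement of its surface, and
- neither summand is an $S^2$–bundle with its surface as a section.

The form is a product near $t=\frac12$. Cutting there exhibits $X$ as the symplectic sum of two manifolds $Z_0$ and $Z_1$ along copies of $\Sigma$. Here $Z_j$ is the resolution of
$$(\Sigma\times S^2)/(\iota_j\times\rho),$$
where $\rho$ is a rotation by $\pi$. The surface $\Sigma$ is a regular fiber of $Z_j\to S^2/\rho$.

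The canonical class of $Z_j$ is a rational combination of the class dual to $\Sigma$ and a class pulled back from $\Sigma/\iota_j$. Since $\Sigma/\iota_j$ has positive genus, both classes vanish on every sphere disjoint from $\Sigma$. By adjunction, no such sphere is a symplectic $(-1)$–sphere. Also $b_1(Z_j)=b_1(\Sigma/\iota_j)<2g$, so $\Sigma$ is not a section of an $S^2$–bundle structure on $Z_j$. Thus $X$ is minimal, and $\kappa(X)=1$.

**The case $n=0$.** The dihedral action is now free. So $X$ is covered by $\Sigma\times S^1\times\mathbb R$ and is aspherical.

For formality we use real coefficients. Let $B$ be the algebra of invariant differential forms on $Y$. It is a model for $N$, and hence for $P$. Let $M$ be the space of forms $\eta\wedge d\theta$ with $\eta$ an anti-invariant form on $Y$. By (1), the subalgebra $B\oplus M$ of $\Omega^*(X)$ is a model for $X$, and $M\cdot M=0$.

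For a differential graded algebra $C$ concentrated in degrees $0,\dots,4$, let $C^\vee$ be the dual module, whose degree $k$ part is dual to $C^{4-k}$. Make $C\oplus C^\vee$ an algebra by setting $C^\vee\cdot C^\vee=0$. Integration over $X$ gives a map of differential $B$–modules $M\to B^\vee$, which is a quasi-isomorphism by Poincaré duality. So $B\oplus B^\vee$ is also a model for $X$.

Suppose that $P$ is formal, and put $H=H^*(P;\mathbb R)$. There are quasi-isomorphisms $B\leftarrow C\to H$ with $C$ a minimal model. Both maps kill the acyclic ideal consisting of $C^{\ge5}$ and a complement to the cocycles in $C^4$. Dividing by it, we may assume that $C$ vanishes above degree $4$. We obtain quasi-isomorphisms of algebras
$$B\oplus B^\vee\ \leftarrow\ C\oplus B^\vee\ \to\ C\oplus C^\vee\ \leftarrow\ C\oplus H^\vee\ \to\ H\oplus H^\vee .$$
The last algebra has zero differential, so $X$ is formal. This completes the proof of Theorem 2. ∎

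## 4. $X$ can have any prescribed cup product

First observe that every skew map $\Lambda^2V\to W$ of finite-dimensional rational vector spaces is the cup product of a 2–complex. Choose bases $v_i$ of $V$ and $w_l$ of $W$, with the $w_l$ scaled so that the constants in $v_i\wedge v_j\mapsto\sum_lc^l_{ij}w_l$ are integers. Let $P$ have one vertex, a loop $x_i$ for each $v_i$, and for each $w_l$ a 2–cell attached along
$$\prod_{i<j}[x_i,x_j]^{c^l_{ij}} .\tag{4}$$
All cellular boundary maps vanish. The product of the classes dual to $x_i$ and $x_j$ takes the value $c^l_{ij}$ on the $l$th cell. Hence $H^1(P)=V$ and $H^2(P)=W$, with the given product.

*Proof of Theorem 1.* The subspace of $A^2$ spanned by products of elements of $A^1$ is isotropic by hypothesis. The form on $A^2$ is diagonal with entries $\pm1$, and $b_-=b_++8n$. So its maximal isotropic subspaces have dimension $b_+$. Choose one, $W$, which contains $A^1\cdot A^1$.

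The form is negative semidefinite on $W^\perp$, and $\xi^2>0$. The functional $h(w)=\xi\cdot w$ on $W$ is therefore nonzero.

Let $P$ be the complex (4) for the product $\Lambda^2A^1\to W$. Then
$$\chi(P)=1-b_1+b_+=\tfrac12(\chi+\sigma)=2n .$$
Apply Theorem 2 to $P$, to $h\in W^*=H_2(P)$ and to $s=\xi^2$. We obtain an isomorphism $\Phi:A^1\to H^1(X)$ and an embedding $\Phi:W\to H^2(X)$ which are compatible with products.

Set $\Phi(\xi)=[\omega]$. By Theorem 2(3), this is an isometric map from $W\oplus\mathbb Q\xi$ to $H^2(X)$. It is injective, because $[\omega]^2>0$ and $\Phi(W)$ is isotropic.

Since $\langle-2,-2\rangle\cong\langle-1,-1\rangle$ over $\mathbb Q$, formula (2) shows that $A^2$ and $H^2(X)$ are isometric. Witt's extension theorem, which applies to degenerate subspaces as well, extends $\Phi$ to an isometry $A^2\to H^2(X)$.

Define $\Phi$ in degree $4$ by the orientations and in degree $3$ by duality with degree $1$. It remains to check products $va$ with $v\in A^1$ and $a\in A^2$. For every $v'\in A^1$,
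$$\Phi(v')\,\Phi(va)=(v'v)\,a=\Phi(v'v)\,\Phi(a)=\Phi(v')\,\Phi(v)\,\Phi(a).$$
By duality $\Phi(va)=\Phi(v)\Phi(a)$. Hence $\Phi$ is a ring isomorphism. ∎

The nullity can never equal $b_1-1$, and a symplectic manifold has $b_+\ge1$. For $n\ge0$ these are the only restrictions.

**Corollary 7.** *Let $n\ge0$ and $0\le c\le b$ be integers with $c\ne b-1$ and $b-1+2n\ge1$. There is a minimal symplectic 4–manifold with $\kappa=1$, $\sigma=-8n$, $b_1=b$ and nullity $c$.*

*Proof.* By (4) and Theorem 2, it is enough to find $b-1+2n$ skew forms on $\mathbb Q^b$ whose common kernel has dimension $c$. If $b-c$ is even, take one form of rank $b-c$ and let the others be zero.

If $b-c$ is odd, then $b-c\ge3$, so at least two forms are available. Pull back two forms on $\mathbb Q^{b-c}$ whose kernels are distinct lines, and let the others be zero. ∎

## 5. The manifolds with $b_+=1$

We prove Theorem 3. Let $P_r$ be the presentation complex of $\langle x,y\mid r\rangle$, where $r\in\gamma_2$. It has $b_1=2$, $b_2=1$ and $\chi=0$. Let $X_r$ be the manifold given by Theorem 2, with $h$ the class of the 2–cell. It is aspherical, has $\kappa=1$, $b_+=1$ and $b_1=2$, and satisfies (1).

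Let $x^*,y^*$ be the basis of $H^1$ dual to $x,y$. By Theorem 2(3),
$$x^*\cup y^*\cup[\omega]=\langle x^*\cup y^*,h\rangle .$$
Up to sign, the right side is the class of $r$ in $\gamma_2/\gamma_3\cong\mathbb Z$. So $X_r$ is of Lefschetz type if $r\notin\gamma_3$. If $r\in\gamma_3$, the cup product on $H^1(X_r)$ vanishes identically.

If $r\in\gamma_k\setminus\gamma_{k+1}$, then the graded Lie algebra of the Malcev completion first differs from the free Lie algebra in degree $k$. The values $k=3,4,\dots$ therefore give distinct rational homotopy types. This proves (2).

Statement (3) follows as in [2]. A compact complex surface with even $b_1$ is Kähler, and the Hard Lefschetz theorem would then give a nonzero product on $H^1$. A symplectic 4–manifold with positive scalar curvature is rational or ruled [12], which $X_r$ is not. When $b_1=2$, the wall-crossing number of a $\mathrm{Spin}^c$ structure of nonnegative dimension with first Chern class $c$ is $\pm\frac12\,c\cup x^*\cup y^*$ [10], and this is zero.

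Finally, for the trivial word $P_r=S^1\vee S^1\vee S^2$, which is formal. Theorem 2(4) then gives (4). ∎

This last manifold has $b_+=1$ and is aspherical, formal and not of Lefschetz type. Its fundamental group maps onto the free group of rank two.
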